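\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Induced Minor Testing: Hardness for Almost All Patterns, Inapproximability, and Tight Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed graph $H$, induced minor testing asks whether deleting vertices and contracting edges can turn an input graph into $H$.
The problem was known to be NP-hard for specially built patterns $H$.
We show that hardness is the rule, and that it survives any amount of approximation.
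We prove that it is NP-hard to distinguish $n$-vertex graphs that exclude both the subdivided $K_4$ and a fixed subcubic tree as induced minors from those that contain \emph{every} graph on $n^{1/2-\varepsilon}$ vertices.
A second reduction gives an unbounded gap for every pattern that is not a string graph, already on graphs of bounded degree.

It follows that induced minor testing is NP-complete for a planar subcubic pattern on 10 vertices, for all non-string patterns, and for almost all graphs, planar graphs, and trees.
It also follows that, unless NP $=$ coNP, neither the grid theorem nor the graph minor structure theorem has an analogue for induced minors whose decompositions are efficiently verifiable and certify that some induced minor is excluded.

Finally, assuming the Exponential Time Hypothesis (ETH), we rule out $2^{o(n)}$ time algorithms for almost all patterns and for a fixed tree.
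This matches brute force, and the statement about the tree was conjectured by Korhonen and Lokshtanov~[SODA,~2024].
\end{abstract}

\section{Introduction}
Two results of Robertson and Seymour are behind most algorithmic uses of graph minors.
First, containment of any fixed graph $H$ as a minor can be tested in polynomial time~\cite{RS95}.
Second, $H$-minor-free graphs can be decomposed: they have bounded treewidth if $H$ is planar~\cite{RS86}, and in general they are clique-sums of almost embeddable graphs~\cite{RS03}.
These decompositions can be verified in polynomial time, and a graph that has one excludes some fixed, possibly larger, minor.

This paper asks how much of this remains true for \emph{induced minors}, where edges may be contracted and vertices deleted, but edges may not be deleted.
We refer to the problem of deciding whether an input graph has a fixed \emph{pattern} $H$ as an induced minor as $H$-\textsc{Induced Minor}.

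Fellows, Kratochv{\'\i}l, Middendorf, and Pfeiffer~\cite{FKMP95} constructed a pattern on 68 vertices for which the problem is NP-complete, and asked about planar patterns and trees.
Korhonen and Lokshtanov~\cite{KL24} answered by constructing a hard tree, whose height is in the hundreds.
They also proved a separator theorem for $H$-induced-minor-free graphs, and derived from it a $2^{\OO(n^{2/3}\log n)}$ time algorithm for every \emph{thin} pattern.
Here we call a vertex of degree at least $3$ a \emph{hub}, and a graph thin if no two of its hubs are adjacent.
Aboulker, Bonnet, Picavet, and Trotignon~\cite{ABPT25} then constructed a hard pattern that is thin and subcubic.
Polynomial-time algorithms are known for some small or very structured patterns~\cite{DDHMPT24,DDHP25,FKP12}.

Each of these hard patterns is designed together with its reduction, and hardness for a pattern does not by itself say anything about larger patterns.
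These results also leave room for an \emph{approximate} test, which either finds $H$ or certifies that some larger fixed graph is excluded.
Korhonen and Lokshtanov pointed out that their algorithm gives such a test in subexponential time for every $H$.
A structure theorem in the style of Robertson and Seymour would be the natural way to get one in polynomial time.

Our first main result shows that approximate testing is NP-hard already for very small patterns.
We write $\dot{J}$ for the graph $J$ with every edge subdivided once.
The tree $T_5$ has a center such that all vertices at distance at most $4$ from it have degree $3$ and all vertices at distance $5$ are leaves.
An \emph{induced subdivision} of $F$ is an induced subgraph isomorphic to a subdivision of $F$.

\begin{restatable}{theorem}{gaptheorem}
\label{thm:gap}
Given a 3-CNF formula $\varphi$ and a graph $F$, one can compute in polynomial time a graph $G$ with the following properties.
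If $\varphi$ is satisfiable, then $G$ contains an induced subdivision of $F$.
Otherwise, none of the following is an induced minor of $G$:
\begin{enumerate}\setlength\itemsep{0pt}
\item the graph $\dot{K}_4$,
\item a $2$-connected graph with at least three hubs, in which all hubs are pairwise at distance at least $3$,
\item the tree $T_5$.
\end{enumerate}
\end{restatable}

The point is that the list does not depend on $F$.
The theorem is sharp in two respects, assuming P $\neq$ NP: the graph $\dot{K}_4$ cannot be replaced by $\dot{K}_3$, and no $2$-connected graph with at most two hubs can be added to the list (\Cref{pro:sharp}).

Our second main result concerns \emph{string graphs}, the intersection graphs of curves in the plane.
It applies to inputs of bounded degree.

\begin{restatable}{theorem}{stringtheorem}
\label{thm:string}
Fix an integer $h\ge 1$.
Given a 3-CNF formula $\varphi$ and a graph $F$, one can compute in polynomial time a graph $G$ of maximum degree at most $\max(22,\Delta(F))$ with the following properties.
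If $\varphi$ is satisfiable, then $G$ contains an induced subdivision of $F$.
Otherwise, every induced minor of $G$ with at most $h$ vertices is a string graph.
\end{restatable}

Call a graph \emph{rich} if it is not a string graph or has one of the graphs listed in \Cref{thm:gap} as an induced minor.
Taking $F=H$ in the two theorems gives hardness for all rich patterns at once.

\begin{corollary}
\label{cor:hard}
For every rich graph $H$, the problem $H$-\textsc{Induced Minor} is NP-complete and has no $2^{o(\sqrt{n})}$ time algorithm under ETH.
The same holds for detecting an induced subdivision of $H$.
\end{corollary}

Almost all graphs, almost all planar graphs, and almost all trees are rich.
So are the $5\times 5$ grid, every thin graph of treewidth at least $3$, and every forest of large enough pathwidth.
The graph $\dot{K}_4$ has 10 vertices and is, to our knowledge, by far the smallest pattern known to be hard.
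In contrast, an induced subdivision of $K_4$ can be detected in polynomial time~\cite{Le19}.
The corollary also refutes, unless P $=$ NP, the conjecture of~\cite{ABPT25} that induced subdivisions of every planar subcubic graph can be detected in polynomial time.

Taking $F$ to be large gives consequences of a different kind.

\begin{corollary}
\label{cor:inapprox}
For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs that exclude $\dot{K}_4$ and $T_5$ as induced minors from those that contain all graphs on at most $n^{1/2-\varepsilon}$ vertices as induced minors.
\end{corollary}

The exponent $1/2$ is best possible, since $\dot{K}_t$ has more than $t^2/2$ vertices.

\begin{corollary}
\label{cor:structure}
Let $H$ be rich.
Let $\mathcal{C}$ be any graph class that contains all $H$-induced-minor-free graphs and excludes some graph as an induced minor.
Then deciding membership in $\mathcal{C}$ is coNP-hard.
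\end{corollary}

Thus, unless NP $=$ coNP, no such class can be defined by the existence of a polynomial-size, efficiently verifiable decomposition or representation.
For example, let $w$ be a width parameter such that the property $w(G)\le k$ is in NP for each $k$.
If $w$ is bounded on the graphs that exclude the $5\times5$ grid as an induced minor, then for some $k$ the graphs with $w\le k$ contain \emph{all} graphs as induced minors.
The closest earlier result is by Bonnet and Hickingbotham~\cite{BH25}.
They refuted, unconditionally, one particular candidate structure theorem, which was phrased in terms of region intersection graphs.
\Cref{cor:structure} says nothing against conditions that are only necessary, such as separator theorems.

On graphs of bounded degree we get a complete classification of the patterns covered by the algorithm of~\cite{KL24}.
Its polynomial side follows from a theorem of Korhonen~\cite{Kor23}.

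\begin{corollary}
\label{cor:dichotomy}
Let $H$ be thin and let $\Delta\ge 22$.
On graphs of maximum degree at most $\Delta$, the problem $H$-\textsc{Induced Minor} is solvable in polynomial time if $H$ is planar, and is NP-complete otherwise.
\end{corollary}

Our last result determines the running time for a typical pattern.
Trying all assignments of vertices to branch sets takes $2^{\OO(n)}$ time.
Korhonen and Lokshtanov ruled out $2^{o(n/\log^3 n)}$ time for their tree under ETH, and conjectured that $2^{o(n)}$ time is impossible for some tree.
We prove this, along with the same bound for almost every pattern.

\begin{restatable}{theorem}{ethTheorem}
\label{thm:eth}
Assume ETH.
There is a tree $H$ for which $H$-\textsc{Induced Minor} has no $2^{o(n)}$ time algorithm.
Moreover, the fraction of graphs $H$ on the vertex set $\{1,\ldots,h\}$ for which it has such an algorithm tends to $0$ as $h\to\infty$.
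\end{restatable}

\paragraph{Organization.}
\Cref{sec:overview} explains the ideas of the proofs and their sources, and \Cref{sec:prelims} fixes notation.
\Cref{thm:gap} is proved in \Cref{sec:gap} and \Cref{thm:string} in \Cref{sec:string}.
The corollaries are derived in \Cref{sec:applications}, and \Cref{thm:eth} is proved in \Cref{sec:eth}.
\Cref{sec:conclusion} lists what remains open.

\section{Overview}
\label{sec:overview}

\subsection{Overview of Hiding a Subdivision}
We replace each edge of $F$ by a \emph{strand} that runs back and forth across a common row of \emph{columns}.
There is one column for each variable of $\varphi$, and the strand makes one pass for each clause.
A path along a strand picks a truth value whenever it crosses a column, and it can complete a pass only if the values picked in that pass satisfy the clause.
Inside a column, we join all vertices of value $0$ to all vertices of value $1$.
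A satisfying assignment selects an induced subdivision of $F$.

Now consider any induced minor model.
If it uses at most one value in each column, then it follows a single assignment.
When $\varphi$ is unsatisfiable, all strands are then broken, and only very simple pieces remain.
If the model uses both values in some column, then it contains an edge that dominates this column.
Since every column is a separator, the model can pass from one side of it to the other only through a star of the pattern.
The patterns of \Cref{thm:gap} are too well connected, or branch too much, for this.

Parallel paths crossed by dominated columns come from the constructions of Pohoata~\cite{Poh14} and Davies~\cite{Dav22}.
Closest in spirit to \Cref{thm:gap} is the recent result of Bonnet and Chang~\cite{BC26} that \textsc{Maximum Independent Set} stays NP-hard when the $5\times5$ grid is excluded as an induced minor.

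\subsection{Overview of Hardness for Non-String Patterns}
Two strands running side by side form a \emph{cable}.
Two disjoint non-adjacent paths can pass through a cable exactly when $\varphi$ is satisfiable.
This remains true if we compare truth values only between consecutive passes, because each path prevents the other from taking a shortcut.
The cable then has bounded degree and is a string graph.
The idea of two paths guarding each other is due to Bienstock~\cite{Bie91}, and the first hard instances of this path problem that are bounded-degree string graphs were given in~\cite{ABPT25}.

The new step is to draw $F$ in the plane and route the two edges of each crossing through a long chain of cables.
The result would be a string graph if the two strands of each chain could swap sides once, and it does not matter where along the chain they do so.
If $\varphi$ is unsatisfiable, then a model with few branch sets cannot keep the two strands in non-adjacent branch sets all along a chain.
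We swap the strands at a place where it fails to do so, which leaves the induced minor unchanged.

\subsection{Overview of the Tight Lower Bound}
The logarithmic loss in~\cite{KL24} arises because the constraints are encoded by non-adjacency between branch sets, and must therefore be routed through a structured graph.
We encode them by \emph{disjointness} of two adjacent branch sets, using a variable path and a clause path as in the classical reduction of Even, Itai, and Shamir~\cite{EIS76}.
This needs no routing.
From~\cite{KL24} we keep the use of a complete bipartite graph to exclude large trees, and the method for removing anchors, which goes back to~\cite{FKMP95}.
A random pattern is rigid enough to anchor itself.

\section{Preliminaries}
\label{sec:prelims}
We write $[k]=\{1,\ldots,k\}$.
Graphs are finite and simple, and $\Delta(G)$ is the maximum degree of $G$.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
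A \emph{star} of a graph is a vertex set in which some vertex is adjacent to all the others; a single vertex is a star.

A \emph{model} of $H$ in $G$ is a family $(X_v)_{v\in V(H)}$ of non-empty, connected, pairwise disjoint subsets of $V(G)$, called \emph{branch sets}, such that for $u\ne v$ an edge joins $X_u$ to $X_v$ exactly when $uv\in E(H)$.
The graph $H$ is an induced minor of $G$ exactly when it has a model in $G$.
Every subdivision of $F$ has $F$ as an induced minor.
Every minor of $J$ is an induced minor of $\dot{J}$, so $\dot{K}_t$ has all graphs on at most $t$ vertices as induced minors.

A \emph{string representation} of a graph assigns to each vertex a connected finite union of arcs in the plane, so that two vertices are adjacent exactly when their sets meet.
The graphs that have one are the string graphs.
Taking unions over branch sets shows that induced minors of string graphs are string graphs.
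Sinden~\cite{Sin66} showed that $\dot{K}_5$ and $\dot{K}_{3,3}$ are not string graphs.

Throughout, $\varphi$ has variables $x_1,\ldots,x_p$ and clauses $C_1,\ldots,C_m$, each with one to three literals.
By repeating a clause we assume that $m\ge2$ is even.
Under ETH, satisfiability of $\varphi$ cannot be decided in $2^{o(p+m)}$ time~\cite{IPZ01}.

\section{Hiding a Subdivision}
\label{sec:gap}
In this section we prove \Cref{thm:gap}.
We first give the construction, then collect some facts about models in it, and then exclude the three kinds of patterns.

\subsection{Tracks and strands}
\label{subsec:strands}
Let $\ell$ be a literal.
A \emph{track} for $\ell$ has one vertex with \emph{column} $i$ and \emph{value} $\beta$ for every pair $(i,\beta)\in[p]\times\{0,1\}$, except the pair for which setting $x_i=\beta$ falsifies $\ell$.
Vertices of the track in consecutive columns are adjacent.
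To place a track between a left vertex $z$ and a right vertex $z'$ means to join $z$ to its vertices in column $1$ and $z'$ to its vertices in column $p$.

A \emph{strand} has vertices $z_0,\ldots,z_m$, called \emph{joints}.
The joints with even index are \emph{left} joints and the others are \emph{right} joints.
For every $j\in[m]$ and every literal of $C_j$, we place a track for this literal between the left and the right joint in $\{z_{j-1},z_j\}$.
These tracks and their vertices have \emph{level} $j$.
The \emph{ends} of the strand are the left joints $z_0$ and $z_m$.

We build $G$ as follows.
Start with $V(F)$, whose vertices all count as left joints, and for each $uv\in E(F)$ add a strand with ends $u$ and $v$.
Then join every two track vertices that have the same column and different values, whether or not they belong to the same track or strand.
We call these last edges \emph{conflict edges}.
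The graph $G$ can be computed in polynomial time, and
\begin{equation}
\label{eq:size}
|V(G)|\le |V(F)|+(6p+1)\,m\,|E(F)|.
\end{equation}

\begin{lemma}
\label{lem:yes}
If $\varphi$ is satisfiable, then $G$ contains an induced subdivision of $F$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment.
In each strand and at each level, choose one track whose literal is true.
In each column this track has a vertex whose value agrees with the assignment.
No conflict edge joins two of these vertices, so together with all joints they induce a subdivision of $F$.
\end{proof}

Give position $0$ to the left joints, position $i$ to the vertices in column $i$, and position $p+1$ to the right joints.
Positions of adjacent vertices differ by at most one.
Hence a connected set that avoids a column lies entirely to its left or entirely to its right.

The \emph{joint graph} has the joints as vertices, two of them being adjacent if a track is placed between them.
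It arises from $F$ by replacing every edge with a path of length $m\ge2$, so it has no cycle of length $4$.

\subsection{Active columns}
For the rest of this section, let $H$ be a graph with no cycle of length $3$ or $4$, let $(X_v)_{v\in V(H)}$ be a model of $H$ in $G$, and let $U$ be the union of its branch sets.
Column $i$ is \emph{active} if $U$ contains vertices of both values in it.
Every conflict edge of $G[U]$ lies in an active column.
Let $S_i$ be the set of all $v\in V(H)$ for which $X_v$ meets column $i$.

\begin{lemma}
\label{lem:basic}
The following statements hold.
\begin{enumerate}\setlength\itemsep{0pt}
\item[(a)] If column $i$ is active, then $S_i$ is a star of $H$.
\item[(b)] If $v$ is a hub of $H$, then $X_v$ contains a joint or meets an active column.
\item[(c)] A connected subset of $V(G)$ that avoids some column and induces no conflict edge contains at most one joint.
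\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $S^\beta$ be the set of vertices whose branch set contains a vertex with column $i$ and value $\beta$.
Both $S^0$ and $S^1$ are non-empty, and any distinct $u\in S^0$ and $v\in S^1$ are adjacent.
A vertex in $S^0\cap S^1$ is therefore adjacent to all other vertices of $S_i$.
If $S^0\cap S^1=\emptyset$, then one of the two sets is a single vertex, as $H$ has no $4$-cycle.

For (b), suppose that $X_v$ contains no joint and meets no active column.
Then no conflict edge of $G[U]$ has an end in $X_v$, so $X_v$ is a path through consecutive columns of one track.
Its neighbors in $U\setminus X_v$ lie in the position just before this path and the position just after it.
On each side they form a clique, since there they consist of a joint or of at most two vertices of one track in one column.
As $H$ has no triangle, each of the two cliques meets at most one branch set.
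So $v$ has degree at most $2$.

For (c), a path between two distinct joints that uses no conflict edge runs through a whole track, and thus meets every column.
\end{proof}

Unsatisfiability is used only in the next lemma.

\begin{lemma}
\label{lem:inactive}
Suppose that $\varphi$ is unsatisfiable and no column is active.
Then every component of $G[U]$ contains at most one vertex of $F$.
If moreover $H$ is $2$-connected, then it has at most two hubs.
\end{lemma}
\begin{proof}
Some assignment agrees with the values of all track vertices in $U$, and it falsifies some clause $C_j$.
In each track of level $j$, the only vertex in the column of its literal disagrees with this assignment, and so is not in $U$.
As $G[U]$ has no conflict edge, every strand is broken at level $j$ in $G[U]$.
This gives the first statement.

The joint graph without its edges of level $j$ is a forest, and $U$ has at most one vertex in each column of each track.
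So every block of $G[U]$ that contains a cycle consists of two joints and two or three internally disjoint paths between them.
A $2$-connected minor of $G[U]$ is a minor of one such block, and therefore has at most two hubs.
\end{proof}

\subsection{Two-connected patterns}
We name the hubs of $\dot{K}_4$ by $a,b,c,d$, and write $ab$ for the common neighbor of $a$ and $b$, and so on.

\begin{lemma}
\label{lem:twoconn}
If $\varphi$ is unsatisfiable, then no graph of the first two kinds in \Cref{thm:gap} is an induced minor of $G$.
\end{lemma}
\begin{proof}
Suppose that such a graph $H$ has a model in $G$.
All cycles of $H$ have length at least $6$.
This is clear for $\dot{K}_4$, and for the second kind it holds because $2$-connectivity forces two hubs on every cycle.
So the preceding lemmas apply, and by \Cref{lem:inactive} some column is active.

A star of $H$ contains at most one hub, except for the stars of the form $\{a,ab,b\}$ in $\dot{K}_4$.
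Moreover, deleting a star $S$ leaves a non-empty connected graph.
For the exceptional stars, what remains is a tree on seven vertices.
Otherwise, delete the vertices of $S$ one at a time, starting with its hub if there is one, so that each later vertex is adjacent to an earlier one.
The first deletion preserves connectivity because $H$ is $2$-connected, and each later vertex has degree at most one when it is deleted.

Let $i$ be an active column.
By \Cref{lem:basic}(a), the union $Y_i$ of the branch sets of $V(H)\setminus S_i$ is non-empty and connected, and it avoids column $i$.
Say that $i$ \emph{points} left or right according to the side on which $Y_i$ lies.

Suppose that the leftmost active column $i$ points left.
Then $Y_i$ meets no active column, so by \Cref{lem:basic}(b) and (c) at most one hub lies outside $S_i$.
This allows at most three hubs if $H=\dot{K}_4$ and at most two otherwise, a contradiction.
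So the leftmost active column points right, and by symmetry the rightmost one points left.
Hence there are active columns $i<i'$, with no active column between them, such that $i$ points right and $i'$ points left.

The branch set of a vertex outside $S_i\cup S_{i'}$ lies strictly between these two columns, so by \Cref{lem:basic}(b) this vertex is not a hub.
The two stars thus cover all hubs.
This is impossible for the second kind of graph.
We are left with $H=\dot{K}_4$ and, after renaming,
\[
S_i=\{a,ab,b\},\qquad S_{i'}=\{c,cd,d\}.
\]
In particular, $X_a$ and $X_b$ lie to the left of column $i'$, and $X_c$ and $X_d$ lie to the right of column $i$.

For $u\in\{a,b\}$ and $v\in\{c,d\}$, take a shortest path from column $i$ to column $i'$ inside $X_u\cup X_{uv}\cup X_v$.
Its interior lies strictly between these columns, so the path runs along a single track $\tau_{uv}$.
It starts in $X_u$ and ends in $X_v$.
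The four tracks $\tau_{uv}$ are distinct.
Indeed, otherwise $X_a$ and $X_b$, or $X_c$ and $X_d$, would meet the same track in the same column, and would be adjacent.
So each of $X_a,X_b,X_c,X_d$ meets at least two tracks.

We claim that neither $X_a$ nor $X_b$ induces a conflict edge.
Otherwise choose such an edge whose column $i_0$ is as far right as possible, say inside $X_a$.
Then $i_0\le i$.
Every vertex of column $i_0$ is adjacent to an end of this edge, so $X_b$ avoids column $i_0$.
Since $X_b$ meets column $i$, it lies strictly between columns $i_0$ and $i'$.
It therefore contains no joint and, by the choice of $i_0$, induces no conflict edge.
But then $X_b$ lies in a single track, which is false.

By the claim, a path in $X_a$ from $\tau_{ac}$ to $\tau_{ad}$ leaves the first track through its left joint and enters the second through its left joint.
By \Cref{lem:basic}(c) these are the same joint $z_a\in X_a$.
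In the same way $\tau_{bc}$ and $\tau_{bd}$ have a common left joint $z_b\in X_b$.
The mirrored argument shows that $\tau_{ac},\tau_{bc}$ have a common right joint $z_c\in X_c$, and that $\tau_{ad},\tau_{bd}$ have a common right joint $z_d\in X_d$.
These four joints lie in different branch sets, so $z_az_cz_bz_d$ is a $4$-cycle of the joint graph, a contradiction.
\end{proof}

\subsection{Trees}

\begin{lemma}
\label{lem:tree}
If $\varphi$ is unsatisfiable, then $T_5$ is not an induced minor of $G$.
\end{lemma}
\begin{proof}
Suppose that $H=T_5$ has a model in $G$.
We call the three components of $T_5$ minus its center the \emph{arms}.

First assume that no column is active.
By \Cref{lem:inactive}, the connected set $U$ contains at most one vertex of $F$.
So the branch sets of some arm avoid $V(F)$, and hence lie in a single strand.
By \Cref{lem:basic}(b), the branch set of every hub of $T_5$ in this arm contains a joint.
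Let $z_j\in X_u$ and $z_{j'}\in X_v$ be the first and the last of these joints along the strand.
The branch sets of the $u$--$v$ path of $T_5$ form a connected subset of the strand, so they contain all of $z_j,\ldots,z_{j'}$.
Thus all hubs in the arm lie on one path.
This is false, since they induce a complete binary tree on $15$ vertices.

Now assume that some column is active.
Let $P$ be a path of $T_5$ from a vertex whose branch set meets the leftmost active column to a vertex whose branch set meets the rightmost one.
The union of the branch sets of $P$ is connected, so it meets every active column.
Hence $P$ meets the star $S_i$ for every active $i$, and all vertices of these stars are within distance $2$ of $P$.

Some arm is disjoint from $P$.
In it, choose adjacent vertices $u$ and $v$ at distances $3$ and $4$ from the center.
Both are at distance at least $3$ from $P$, so the connected set $X_u\cup X_v$ meets no active column.
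By \Cref{lem:basic}(c) it contains at most one joint.
But $u$ and $v$ are hubs, so by \Cref{lem:basic}(b) it contains at least two.
\end{proof}

\Cref{lem:yes,lem:twoconn,lem:tree} together give our first main result.

\gaptheorem*

\section{Hardness for Non-String Patterns}
\label{sec:string}
In this section we prove \Cref{thm:string}.
We first turn two strands into a bounded-degree string graph that acts as a bottleneck, and then use it to replace the crossings in a drawing of $F$.

\subsection{Cables}
The \emph{cable} $R$ is built from two disjoint strands, as defined in \Cref{subsec:strands}.
For $k\in\{1,2\}$, we call the joint $z_0$ of strand $k$ the \emph{entry} $s_k$, and its joint $z_m$ the \emph{exit} $t_k$.
We add a conflict edge between two track vertices if they have the same column, different values, and \emph{levels that differ by at most one}.
There are at most six tracks at each level, so a track vertex has degree at most $18+4=22$.
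Entries and exits have degree at most $6$, and the other joints at most $12$.

A vertex set \emph{traverses} $R$ if it contains the vertices of a path of $R$ from an entry to an exit.

\begin{lemma}
\label{lem:cable}
If $\varphi$ is satisfiable, then $R$ has an induced $s_1$--$t_1$ path and an induced $s_2$--$t_2$ path that are anticomplete.
If $\varphi$ is unsatisfiable, then no two anticomplete sets both traverse $R$.
\end{lemma}
\begin{proof}
The first statement follows as in \Cref{lem:yes}.
For the second, let $P$ and $Q$ be anticomplete paths, each from an entry to an exit.
We show that $\varphi$ is satisfiable.

A \emph{cell} is the set of all track vertices, in both strands, with a given level and a given column.
Order the cells as they are visited along a strand from its entry to its exit.
Without the conflict edges, each cell separates the entries and the earlier cells from the exits and the later cells.

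Suppose that $V(P)$ or $V(Q)$ induces a conflict edge.
Among all ends of such edges choose one, $u$, in the earliest cell.
Let $uv$ be its edge, and assume by symmetry that $u,v\in V(P)$.
The path $Q$ uses no conflict edge with an end in an earlier cell, so it contains a vertex $w$ in the cell of $u$.
If $w$ and $u$ have different values, then $w$ is adjacent to $u$.
If they have the same value, then $w$ is adjacent to $v$.
Both cases contradict that $P$ and $Q$ are anticomplete.

So $V(P)$ induces no conflict edge.
Then $P$ stays in one strand and runs through a track at each level.
In each column its vertices at equal or consecutive levels have the same value, so all its vertices in that column do.
These values form an assignment that makes the literal of each of these tracks true, and hence satisfies $\varphi$.
\end{proof}

\begin{lemma}
\label{lem:cabledraw}
The cable has a string representation in a closed disk in which only the sets of $s_1,s_2,t_2,t_1$ meet the boundary, each in one point, and in this cyclic order.
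\end{lemma}
\begin{proof}
Give the tracks $\tau$ distinct heights $y_\tau$, with $y_\tau\in(j-0.1,j+0.1)$ if $\tau$ has level $j$.
At odd levels put the tracks of strand $1$ below those of strand $2$, and at even levels above them.
Represent the vertex of $\tau$ with column $i$ and value $1$ by the segment $[i-1,i]\times\{y_\tau\}$, and the one with value $0$ by the curve
\[
\{(x,\;y_\tau+1.5\sin(2\pi x)) : i-1\le x\le i\}.
\]
Within a column, curves of equal value are disjoint.
Curves of different values meet exactly when the heights of their tracks differ by at most $1.5$, that is, when their levels differ by at most one.
Curves from different columns meet exactly when they belong to consecutive columns of the same track.

We represent a left joint by a tree in the half-plane $x\le0$ and a right joint by a tree in the half-plane $x\ge p$.
Each tree meets the boundary of its half-plane exactly in the endpoints of the tracks at that joint.
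For $0<j<m$, the tracks of levels $j$ and $j+1$ form four consecutive groups, where the inner two belong to one strand and the outer two to the other.
So the two joints $z_j$ can be drawn with one around the other, and all the trees can be made disjoint.
The entries and exits are left joints and appear from bottom to top in the order $s_1,s_2,t_2,t_1$.
No other tree encloses them, so we can extend them leftwards to the boundary of a large disk.
\end{proof}

\subsection{Replacing crossings}
A \emph{chain} consists of $3h^2$ copies of $R$, where for $k\in\{1,2\}$ the exit $t_k$ of each copy is identified with the entry $s_k$ of the next.
The entries of the chain are those of the first copy, and its exits are those of the last copy.
A \emph{junction} is the pair of entries or the pair of exits of some copy, so a chain has $3h^2+1$ junctions.

\stringtheorem*
\begin{proof}
Draw $F$ in the plane with $\OO(|E(F)|^2)$ crossings, each a transversal crossing of exactly two edges.
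Around each crossing take a small disk.
Subdivide the two edges where they meet its boundary, the first by $s_1,t_1$ and the second by $s_2,t_2$.
Then replace the edges $s_1t_1$ and $s_2t_2$ by a chain with entries $s_1,s_2$ and exits $t_1,t_2$.
Let $G$ be the resulting graph.
It has the required maximum degree, and for fixed $F$ it has $\OO(pm)$ vertices.
If $\varphi$ is satisfiable, then keeping only the two paths of \Cref{lem:cable} in each cable leaves an induced subdivision of $F$.

Suppose that $\varphi$ is unsatisfiable, and let $(X_v)$ be a model in $G$ of a graph $H$ with at most $h$ vertices.
Call a junction \emph{split} if its two vertices lie in the branch sets of two distinct non-adjacent vertices of $H$.

We claim that every chain has a junction that is not split.
Otherwise, by the pigeonhole principle, the same two branch sets $X_u,X_v$ meet four junctions $J_1,J_2,J_3,J_4$, listed in their order along the chain.
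For $k\in[3]$ choose a cable $R_k$ between $J_k$ and $J_{k+1}$.
Consider indices $k<l$ in $[3]$, and let $M$ be the part of the chain from the exits of $R_k$ to the entries of $R_l$.
The set $X_u$ contains a path from $J_{k+1}\subseteq M$ to $J_k$.
This path must reach an entry of $R_k$ or an exit of $R_l$.
Its part from the last preceding vertex in $M$ to the first such vertex traverses $R_k$ or $R_l$.
Hence $X_u$ traverses at least two of $R_1,R_2,R_3$, and so does $X_v$.
Some cable is then traversed by both of these anticomplete sets, contradicting \Cref{lem:cable}.

In each chain, choose one junction that is not split and add an edge between its two vertices.
Let $G'$ be the new graph.
The sets $(X_v)$ are still a model of $H$ in $G'$, so it suffices to show that $G'$ is a string graph.

By \Cref{lem:cabledraw}, a cable can be represented in a rectangle with the entries on the left side, the exits on the right side, and strand $1$ on top at both sides.
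By reflection, it can also be represented with strand $2$ on top.
Place the cables of a chain in a row, using the first representation before the chosen junction and the second after it.
Realize each junction by two arcs, one for each of its vertices; at the first and last junction these arcs lead to the ends of the row.
The two arcs cross at the chosen junction, which is precisely the added edge, and are disjoint at all other junctions.
This represents the chain with its added edge in a disk, with $s_1,s_2,t_1,t_2$ reaching the boundary in this cyclic order.
Up to reflection, this is their order around the crossing, so we can put the representation into the disk of the crossing.
Outside the disks the drawing has no crossings, and there we assign to each vertex its point and the closed halves of its incident edges.
The result is a string representation of $G'$.
\end{proof}

\section{Applications}
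\label{sec:applications}

\subsection{Hard patterns}
\begin{proof}[Proof of \Cref{cor:hard}]
Both problems are in NP.
If $H$ is not a string graph, apply \Cref{thm:string} with $h=|V(H)|$ and $F=H$.
Otherwise apply \Cref{thm:gap} with $F=H$.
The resulting graph contains an induced subdivision of $H$ if $\varphi$ is satisfiable, and excludes $H$ as an induced minor if it is not.
So for both problems it is a yes-instance exactly when $\varphi$ is satisfiable.
It has $\OO((p+m)^2)$ vertices, which gives the bound under ETH.
\end{proof}

Let us justify the examples of rich graphs from the introduction.
Any fixed connected graph is an induced subgraph of almost all graphs, of almost all planar graphs if it is planar~\cite{MSW05}, and of almost all trees if it is a tree~\cite{Sch73}.
In the $5\times5$ grid, the boundary, the center, and three neighbors of the center induce a subdivision of $\dot{K}_4$.
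A forest of large enough pathwidth has $T_5$ as a minor~\cite{RS83}, and this minor is induced because an extra adjacency would create a cycle.
Graphs of treewidth at least $3$ contain a subdivision of $K_4$, so the thin ones are rich by the following lemma.

\begin{lemma}
\label{lem:thin}
Let $J$ have minimum degree at least $3$.
If a thin graph $H$ has a subdivision of $J$ as a subgraph, then it has $\dot{J}$ as an induced minor.
\end{lemma}
\begin{proof}
The vertices of $J$ correspond to hubs of $H$, so every edge of $J$ is subdivided at least once.
The subgraph has minimum degree at least $2$, so any further edge between two of its vertices would join two hubs.
Hence it is induced.
\end{proof}

For the classification on graphs of bounded degree we use the following theorem.

\begin{proposition}[\cite{Kor23}]
\label{pro:grid}
For all $k$ and $\Delta$ there is $w$ such that every graph with maximum degree at most $\Delta$ and treewidth at least $w$ has the $k\times k$ grid as an induced minor.
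\end{proposition}

\begin{proof}[Proof of \Cref{cor:dichotomy}]
A planar graph $H$ is a minor of some grid $\Gamma$, and thus an induced minor of $\dot{\Gamma}$, which is an induced subgraph of a larger grid.
By \Cref{pro:grid}, all inputs of treewidth above a constant are yes-instances.
The remaining inputs can be recognized~\cite{Bod96} and solved~\cite{Cou90} in polynomial time.

If $H$ is not planar, then by Kuratowski's theorem and \Cref{lem:thin} it has $\dot{K}_5$ or $\dot{K}_{3,3}$ as an induced minor, so it is not a string graph.
Expanding the vertices of $H$ into paths gives a subcubic graph $F$ that has $H$ as an induced minor.
Now apply \Cref{thm:string} with this $F$ and $h=|V(H)|$.
\end{proof}

\subsection{Approximate testing and structure theorems}
\begin{proof}[Proof of \Cref{cor:inapprox}]
We may assume $\varepsilon<1/2$.
Apply \Cref{thm:gap} with $F=\dot{K}_t$.
By~\eqref{eq:size}, the resulting graph has $n\le c\,pm\,t^2$ vertices for an absolute constant $c$.
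For $t=\lceil (c\,pm)^{1/\varepsilon}\rceil$ this gives $n\le t^{2+\varepsilon}$, and hence $t\ge n^{1/2-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of \Cref{cor:structure}]
Let $F$ be a graph that is an induced minor of no member of $\mathcal{C}$.
Apply \Cref{thm:string} with $h=|V(H)|$ if $H$ is not a string graph, and \Cref{thm:gap} otherwise.
If $\varphi$ is unsatisfiable, then the resulting graph is $H$-induced-minor-free and lies in $\mathcal{C}$.
If $\varphi$ is satisfiable, then it has $F$ as an induced minor and does not lie in $\mathcal{C}$.
\end{proof}

We end this section with the sharpness of \Cref{thm:gap} claimed in the introduction.
Note that $\dot{K}_3$ is a cycle.

\begin{proposition}
\label{pro:sharp}
Let $H$ be a $2$-connected graph with at most two hubs.
Graphs that contain an induced subdivision of $H$ can be distinguished from $H$-induced-minor-free graphs in polynomial time.
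\end{proposition}
\begin{proof}
The graph $H$ is a cycle or a union of internally disjoint paths between two hubs.
Let $v$ be a hub, or any vertex if $H$ is a cycle.
An induced subdivision of $H$ gives a model in which every branch set other than $X_v$ is a single vertex.
To search for such a model, try all induced copies of $H-v$.
For each, delete the copy and all neighbors of those of its vertices that must be non-adjacent to $X_v$.
Then check whether some remaining component is adjacent to all other vertices of the copy.
\end{proof}

\section{Tight Exponential Lower Bounds}
\label{sec:eth}
In this section we prove \Cref{thm:eth}.
We give a linear-size reduction to a version of the problem in which each branch set must contain a prescribed vertex, and then remove this requirement for a tree and for random patterns.

\subsection{Anchored models}
We build a graph $D$ on three disjoint sets $A$, $B$, and $Z$.
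The set $Z$ has one vertex for each occurrence of a literal in $\varphi$.
The set $A$ contains vertices $a_0,\ldots,a_p$.
For each $i\in[p]$ and each of the two literals of $x_i$, we add a path from $a_{i-1}$ to $a_i$ through all occurrences of this literal.
Its interior alternates between new vertices of $A$ and these occurrences, and begins and ends in $A$.
The set $B$ is $\{b_0,\ldots,b_m\}$, and the occurrences in $C_j$ are adjacent to $b_{j-1}$ and $b_j$.
Finally, we add all edges between $A$ and $B$.
The graph $D$ has $\OO(p+m)$ vertices.

\begin{lemma}
\label{lem:D}
The formula $\varphi$ is satisfiable if and only if there are an $a_0$--$a_p$ path in $D[A\cup Z]$ and a $b_0$--$b_m$ path in $D[B\cup Z]$ that are vertex-disjoint.
Moreover, every forest that is an induced minor of $D$ has pathwidth at most $4$.
\end{lemma}
\begin{proof}
A path of the first kind chooses one literal of each variable, which we regard as false, and visits all its occurrences.
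A path of the second kind chooses one occurrence in each clause.
The paths are disjoint exactly when all the chosen occurrences are true.

Consider a model of a forest in $D$.
If at least three branch sets meet $A$ and at least three meet $B$, then the edges between $A$ and $B$ yield a triangle or a $4$-cycle.
So after deleting at most two vertices, the forest is an induced minor of $D[A\cup Z]$ or of $D[B\cup Z]$.
The first of these graphs is a sequence of cycles, and the second a sequence of graphs $K_{2,k}$ with $k\le 3$, glued in a row at the vertices $a_i$ and $b_j$ respectively.
Both have pathwidth at most $2$.
\end{proof}

The \emph{double star} is the tree on $S=\{a,a',a'',b,b',b''\}$ with edges $ab,aa',aa'',bb',bb''$.
Let $H$ be a graph that has the double star as an induced subgraph on $S$.
We obtain a graph $G_H$ from $H$ and $D$ as follows.
Delete the five edges of $H[S]$, and identify $a$ with $a_0$ and $b$ with $b_0$.
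Then join $a'$ to $a_p$, join $b'$ to $b_m$, join $a''$ to all of $A$, and join $b''$ to all of $B$.
Thus $V(H)\subseteq V(G_H)$, and only the vertices of $S$ have neighbors outside $V(H)$ among the vertices of $H$.
A model of $H$ in $G_H$ is \emph{anchored} if $v\in X_v$ for all $v\in V(H)$.

\begin{lemma}
\label{lem:anchored}
There is an anchored model of $H$ in $G_H$ if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
If $\varphi$ is satisfiable, let $X_a$ and $X_b$ be the two paths from \Cref{lem:D}, and let all other branch sets be single vertices.

Conversely, in an anchored model the set $X_a\cup X_{a'}$ is connected and meets $V(H)$ only in $a$ and $a'$.
It has no neighbor of $b''$, so it lies in $A\cup Z\cup\{a'\}$.
It therefore contains an $a_0$--$a_p$ path of $D[A\cup Z]$.
In the same way $X_b\cup X_{b'}$ contains a $b_0$--$b_m$ path of $D[B\cup Z]$.
These paths are disjoint, so $\varphi$ is satisfiable.
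\end{proof}

\subsection{Removing the anchors}
For trees we use the last step of the reduction of Korhonen and Lokshtanov, which attaches complete binary trees of increasing heights to the prescribed vertices.

\begin{proposition}[{\cite[Section~6.3]{KL24}}]
\label{pro:unanchor}
For every tree $T^\star$ and integer $k$ there is a tree $T$ with the following property.
Let $G$ be a graph that excludes the complete binary tree of height $k$ as an induced minor, and let $g_v$, for $v\in V(T^\star)$, be distinct vertices of $G$.
In polynomial time one can build a graph with $|V(G)|+\OO(1)$ vertices that has $T$ as an induced minor if and only if $T^\star$ has a model in $G$ with $g_v\in X_v$ for all $v$.
\end{proposition}

For random patterns we need the following standard facts.
The third is a form of the asymmetry theorem of Erd\H{o}s and R\'enyi~\cite{ER63}.

\begin{lemma}
\label{lem:random}
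Let $H$ be a uniformly random graph on $[h]$.
With probability tending to $1$,
\begin{enumerate}\setlength\itemsep{0pt}
\item[(a)] $H$ is $7$-connected,
\item[(b)] $H$ has an induced double star and seven disjoint induced trees of pathwidth at least $5$, and
\item[(c)] for every non-identity permutation $\pi$ of $[h]$, there are more than $15$ pairs $e$ of vertices such that exactly one of $e$ and $\pi(e)$ is an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
With probability tending to $1$, any two vertices have at least seven common neighbors, and any fixed graph occurs as an induced subgraph.
This gives (a) and (b).

A permutation $\pi$ that moves $k\ge2$ vertices moves at least $k(h-2)/2$ pairs.
From the orbits of these pairs we can select at least $k(h-2)/6$ disjoint couples $\{e,\pi(e)\}$.
Independently, each couple contains exactly one edge with probability $1/2$.
By the Chernoff bound, $\pi$ violates (c) with probability $2^{-\Omega(kh)}$ when $h$ is large.
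At most $h^k$ permutations move exactly $k$ vertices, so a union bound finishes the proof.
\end{proof}

\ethTheorem*
\begin{proof}
Let $T^\star$ be the double star.
The graph $G_{T^\star}$ is $D$ with four more vertices, so by \Cref{lem:D} every forest that is an induced minor of it has pathwidth at most $8$.
It therefore excludes a fixed complete binary tree as an induced minor.
\Cref{lem:anchored} and \Cref{pro:unanchor} now reduce satisfiability of $\varphi$ to $T$-\textsc{Induced Minor} on $\OO(p+m)$ vertices, for a fixed tree $T$.
This proves the first statement.

For the second, let $H$ have the properties in \Cref{lem:random}, and build $G_H$ from an induced double star.
It has $\OO(p+m)$ vertices.
By \Cref{lem:anchored}, it suffices to show that every model of $H$ in $G_H$ is anchored.

Suppose that some branch set avoids $V(H)$.
Discard the at most six branch sets that meet $S$.
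By (a), the union of the others is connected.
Since $S$ separates $V(G_H)\setminus V(H)$ from $V(H)\setminus S$, this union lies in $D$.
By (b), some tree of pathwidth at least $5$ is then an induced minor of $D$, contradicting \Cref{lem:D}.

So all $h$ branch sets meet $V(H)$, and each $X_v$ contains exactly one vertex $\pi(v)$ of $H$.
The map $\pi$ is a permutation.
If $\pi(v)\notin S$, then $\pi(v)$ has the same neighbors in $G_H$ as in $H$.
In that case $X_v=\{\pi(v)\}$, and for every $u$ we have $uv\in E(H)$ if and only if $\pi(u)\pi(v)\in E(H)$.
Hence $\pi$ preserves adjacency for all pairs except possibly the $15$ pairs that it maps into $S$.
By (c) it is the identity, so the model is anchored.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We showed that induced minor testing is NP-hard, even approximately, for every pattern that is not a string graph or that has $\dot{K}_4$ or $T_5$ as an induced minor.
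We also showed that under ETH brute force is optimal, up to the constant in the exponent, for almost all patterns.

This is not a full classification.
Among thin patterns, the open cases have treewidth at most $2$ and exclude $T_5$.
The most basic ones are subdivided caterpillars and unions of long paths between two hubs.
For the latter, \Cref{pro:sharp} rules out a gap of our kind, but it does not solve the exact problem.
Dense string graphs such as $K_{3,3}$ are also not covered, since the columns in our reductions are complete bipartite graphs or contain small ones.

On graphs of bounded degree, the undecided patterns are the non-planar string graphs.
Is $H$-\textsc{Induced Minor} polynomial-time solvable there for every string graph $H$?
By \Cref{thm:string}, a positive answer would extend \Cref{cor:dichotomy} to all patterns.

Finally, Korhonen and Lokshtanov~\cite{KL24} proposed to derive the $2^{o(n)}$ lower bound for a tree from a stronger conjecture about multicolored induced disjoint paths.
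Our proof of \Cref{thm:eth} bypasses that problem and does not settle the stronger conjecture.

\end{document}
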